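\documentclass[a4paper,11pt]{article}
\pdfoutput=1
\usepackage{jcappub}
\usepackage[T1]{fontenc}

\title{Bounding the Outgoing Flux at the Black-hole Event Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Classical waves can only enter the event horizon of a black hole, whereas several quantum models allow the horizon to radiate.
A ringdown analysis of GW150914, which neglects backreaction, has limited such an outgoing flux to $10^{40}\,\rm W$ for one assumed spectrum.
In this paper, we show that backreaction gives a much stronger limit on sustained emission, for every spectrum.
From the nonlinear Einstein equations, without symmetry, we bound the product of the emitted and absorbed fluxes in terms of the redshift of the emitting surface.
The emitter is only required to have non-negative quasi-local mass, and the constant in the bound is optimal.
Treating the remnant of GW150914 as a weakly perturbed Kerr black hole that absorbs the cosmic microwave background, we find that the flux generated within a distance $\delta$ of its horizon is $<4\times10^{16}\,(\delta/\ell_{\rm P})^2\,\rm W$, where $\ell_{\rm P}$ is the Planck length.
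For a Planck-scale emitter, this improves the ringdown limit by more than twenty orders of magnitude, and the most optimistic limit from black-hole populations by six to eight.
A steady flux from the horizon itself must vanish.}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

Since the observation of GW150914 \cite{GW150914}, the remnants of black-hole mergers have served as laboratories for the physics of the event horizon.
Their ringdown is computed by requiring waves to be purely ingoing there.
One way to violate this condition is reflection, whose amplitude has recently been limited to about $0.06$ with GW250114 \cite{Prasad}.
Another is intrinsic emission, which is suggested by particle creation \cite{Hawking}, area quantization \cite{BM} and the picture of a radiating stretched horizon about one Planck length outside the event horizon \cite{STU}.

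Several limits on intrinsic emission are available.
Chung and Li \cite{ChungLi} added an outgoing part with a Hawking-like spectrum to the horizon boundary condition, and reported a limit of $10^{40}\,\rm W$ from the ringdown of GW150914.
From the inspiral phase, Chung and Sakellariadou \cite{ChungSak} quoted about $2\times10^{31}\,\rm W$, with values for single events as low as $2\times10^{21}\,\rm W$.
Yuan, Brito and Cardoso \cite{Yuan} obtained $6\times10^{28}\,\rm W$ from the fact that binary black holes merge at all.
Their most optimistic estimate is $10^{-15}M_\odot\,{\rm yr}^{-1}$, or $6\times10^{24}\,\rm W$, a level that they expect future searches for a stochastic background to approach.

None of these limits uses the gravity of the outgoing waves near the horizon, although crossing fluxes are known to interact strongly there.
This interaction underlies the instability of white holes \cite{Eardley}, the Dray--'t~Hooft--Redmount relation for null shells \cite{DtH,Redmount} and mass inflation \cite{PI}, which are the closest precedents for our argument.
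The weight of a firewall has been used to limit its density \cite{AKL}.
Absorbed waves have been shown to make a very compact static object collapse unless it expands, with the backreaction of outgoing waves left open \cite{Chen}.
In linear theory, the redshift effect damps regular outgoing waves \cite{DR}, but their initial amplitude is arbitrary, so no numerical limit follows.

In this paper, we turn the interaction between the ingoing and outgoing fluxes into an explicit upper limit on the latter.
We prove an inequality that needs no symmetry and no model of the spectrum, and show that its constant cannot be improved.
We then evaluate it for the remnant of GW150914.
The limit is deduced from the field equations and the published remnant parameters, and no strain data are analysed.
We set $c=G=\hbar=1$ except in numerical results.

\section{Possible outgoing fluxes near the event horizon of an absorbing black hole}
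\label{sec:setup}

In \cite{ChungLi}, the radial Teukolsky function is taken to behave as
\begin{equation}\label{eq:BC}
R(x\to-\infty)=R^{\rm in}(x)+R^{\rm out}(x),
\end{equation}
where $x$ is the tortoise coordinate and the outgoing part $R^{\rm out}$ is independent of the ingoing part.
To include backreaction, we need a description of the two parts that remains meaningful beyond linear theory.

Let $S$ be a spacelike two-sphere of area $A$ that encloses the emitter.
Let $N_+$ be the outgoing null hypersurface that leaves $S$, and $N_-$ the ingoing null hypersurface that arrives at $S$.
We parametrize their generators by $v\in[0,\tau]$ and $u\in[-\tau,0]$, with $u=v=0$ on $S$.
The future-directed tangents $l=d/dv$ and $n=d/du$ satisfy
\begin{equation}\label{eq:frame}
\nabla_l l=\kappa_l\, l,\qquad \nabla_n n=-\kappa_n\, n,\qquad g(l,n)\big|_S=-\frac{\alpha^2}{2}.
\end{equation}
We let $\kappa>0$ be a constant upper bound on $\kappa_l$ and $\kappa_n$.
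If $u$ and $v$ are retarded and advanced time near a stationary horizon, $\alpha$ is the redshift factor of $S$ and $\kappa$ is the surface gravity.

Radiation that is about to be absorbed crosses $N_+$, and radiation that has just been emitted crosses $N_-$.
The two fluxes are
\begin{equation}\label{eq:flux}
F_{\rm in}=T(l,l)+\frac{|\sigma_l|^2}{8\pi},\qquad
F_{\rm out}=T(n,n)+\frac{|\sigma_n|^2}{8\pi},
\end{equation}
where $T$ is the stress tensor of matter and the squared shear $|\sigma|^2=\sigma_{AB}\sigma^{AB}$ accounts for gravitational waves \cite{HH}.
We average them along each generator,
\begin{equation}\label{eq:average}
\bar F_{\rm in}=\kappa\int_0^\tau e^{-\kappa v}F_{\rm in}\,dv,\qquad
\bar F_{\rm out}=\kappa\int_{-\tau}^0 e^{\kappa u}F_{\rm out}\,du,
\end{equation}
and define
\begin{equation}\label{eq:lum}
L_{\rm out}=\oint_S\bar F_{\rm out}\,dA,\qquad L_{\rm in}=A\,\min_S\bar F_{\rm in}.
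\end{equation}
For $\kappa\tau\gg1$, $L_{\rm out}$ is the total outgoing horizon luminosity averaged over a time $1/\kappa$, and $L_{\rm in}$ is the part of the absorbed power that is spread over the whole surface.
We suppose that $L_{\rm in}>0$.

We also need a measure of the mass inside $S$.
Write the metric of $S$ as $\varrho^2$ times the metric of a unit round sphere, so that $\oint\varrho^{-2}dA=4\pi$.
Choose an orthonormal frame normal to $S$ by
\begin{equation}\label{eq:boost}
e_0+e_1=\frac{2e^{\lambda}}{\alpha}\,l,\qquad e_0-e_1=\frac{2e^{-\lambda}}{\alpha}\,n .
\end{equation}
A change of $\lambda$ adds its gradient to the one-form $\eta_A=g(\nabla_Ae_0,e_1)$.
We can therefore fix $\lambda$, up to a constant, by requiring $\eta$ to be divergence-free.
With $\Theta_\pm$ the expansions of $S$ along $e_0\pm e_1$, we define the compactness $\mathcal C$ by
\begin{equation}\label{eq:compactness}
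1-\mathcal C=\frac{\oint_S(-\Theta_-)\,\varrho^{-1}\,dA}{4\oint_S\Theta_+^{-1}\,\varrho^{-3}\,dA}.
\end{equation}
In spherical symmetry $\mathcal C=2m/r$, where $r$ is the areal radius and $m$ is the Misner--Sharp mass.
Just outside an undisturbed black hole, $\mathcal C\approx1$.

Our assumptions are the following.
\begin{enumerate}
\item[(i)] The Einstein equations and the null energy condition hold on $N_\pm$. These hypersurfaces are smooth, and their expansions satisfy $\theta_l\ge0\ge\theta_n$.
\item[(ii)] The enclosed mass is not negative: $\mathcal C\ge0$.
\end{enumerate}
Assumption (i) concerns only the exterior of the emitter.
By the focusing theorem, the signs of the expansions are automatic if the two wavefronts extend without caustics to a distant region, where $N_+$ expands and $N_-$ converges.

Assumption (ii) holds whenever $S$ is the outer boundary of a compact spacelike hypersurface that obeys the dominant energy condition (see Appendix~\ref{app:positivity}).
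The hypersurface may end on a black-hole or white-hole apparent horizon, behind which nothing is assumed.
This covers the setting of Eq.~\eqref{eq:BC}, where spacetime is vacuum down to the horizon.
For an exotic emitter outside the horizon, (ii) is a hypothesis, and it is the only one that we make about the emitter.

\section{Nonlinear bound on the outgoing flux of an absorbing black hole}
\label{sec:bound}

Under assumption (i), we obtain the exact inequality (see Appendix~\ref{app:bound})
\begin{equation}\label{eq:main}
L_{\rm out}\,L_{\rm in}\le(1-\mathcal C)\,\frac{K\alpha_{\max}^2}{16},\qquad
K=\frac{\kappa^2A}{\pi}\,\frac{\varrho_{\max}}{\varrho_{\min}}\,e^{\lambda_{\max}-\lambda_{\min}},
\end{equation}
where the extrema are taken over $S$.
Under assumption (ii), the factor $1-\mathcal C$ can be replaced by one.
This is our main result.
It places no restriction on the spectrum, angular pattern, time dependence or particle content of the emission.

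Eq.~\eqref{eq:main} can be understood as follows.
The ingoing flux focuses outgoing light, so $N_+$ must leave $S$ with a minimum expansion in order to escape.
The outgoing flux likewise forces $N_-$ to arrive with a minimum convergence.
The product of the two, divided by $\alpha^2$, measures $1-2m/r$.
If both fluxes are present at too high a redshift, the enclosed mass becomes negative.

In spherical symmetry, the bound can be sharpened and expressed exactly in terms of the clocks of distant observers.
Let the exterior of $S$ be asymptotically flat, with metric $-\alpha^2du\,dv+r^2d\Omega^2$, where $u$ and $v$ are the proper times of observers at rest at future and past null infinity.
Let its matter obey the null energy condition and $\mu-p_r+4p_\perp\ge0$, where $\mu$, $p_r$ and $p_\perp$ are the energy density and the radial and tangential pressures.
Both conditions hold for any gas of massive or massless particles.
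Then, on $S$ (see Appendix~\ref{app:spherical}),
\begin{equation}\label{eq:spherical}
\big(\alpha^2+4\bar P_{\rm in}\big)\big(\alpha^2+4\bar P_{\rm out}\big)\le\alpha^2\Big(1-\frac{2m}{r}\Big).
\end{equation}
Here $P_{\rm in}=4\pi r^2T_{vv}$ and $P_{\rm out}=4\pi r^2T_{uu}$, and the bars denote the averages \eqref{eq:average} with $\tau=\infty$ and $1/\kappa$ equal to twice the radius of $S$.
For freely streaming radial radiation, $P_{\rm out}$ is the luminosity at infinity.

Both inequalities are optimal.
Consider two null shells of energies $E_{\rm in}$ and $E_{\rm out}$ that cross at radius $r$ in a spacetime of total mass $M$, and take $S$ just inside the crossing.
Then $\alpha^2=1-2M/r$, $K=1$ and $\bar P=L=E/2r$ for each shell.
The Dray--'t~Hooft--Redmount relation \cite{DtH,Redmount} states that
\begin{equation}
\Big(1-\frac{2(M-E_{\rm in})}{r}\Big)\Big(1-\frac{2(M-E_{\rm out})}{r}\Big)=\Big(1-\frac{2M}{r}\Big)\Big(1-\frac{2m}{r}\Big),
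\end{equation}
which is equality in Eq.~\eqref{eq:spherical}.
The choice $L_{\rm in}=L_{\rm out}=\alpha(1-\alpha)/4$ gives $m=0$ and saturates Eq.~\eqref{eq:main} as $\alpha\to0$.
Hence $16$ cannot be replaced by a larger number.

To apply Eq.~\eqref{eq:main} to a rotating remnant, we assume, as in \cite{ChungLi}, that the exterior is a weakly perturbed Kerr spacetime of mass $M$ and spin $a=\chi M$.
Specifically, we take $N_\pm$ to be the wavefronts that reduce to the Kerr light cones of \cite{PretoriusIsrael}.
We assume that $\alpha$, $\kappa_l$, $\kappa_n$, $\lambda$ and the metric of $S$ are close to their Kerr values, and we neglect the differences.
The expansions, which the fluxes change by a large factor, are not approximated.
For $1\ll\kappa\tau\ll\ln\alpha^{-2}$, we find (see Appendix~\ref{app:kerr})
\begin{equation}\label{eq:K}
\kappa=\frac{\sqrt{1-\chi^2}}{2r_+},\qquad
K=\frac{(1-2s)^2\,e^{s}}{(1-s)^{3/2}}\le1,\qquad
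s=\frac{1-\sqrt{1-\chi^2}}{2},
\end{equation}
for every $|\chi|<1$, where $r_+$ is the horizon radius.

At a small proper distance $\delta$ from the Kerr horizon, the redshift factor is $\kappa\delta$.
We therefore say that the waves originate within $\delta$ of the horizon if they are emitted inside a surface $S$ with $\alpha_{\max}\le\kappa\delta$.
This definition allows the emitter to move outwards as the black hole grows.
With $c$ and $G$ restored, and $\kappa$ an inverse length,
\begin{equation}\label{eq:kerr}
L_{\rm out}\le\frac{K(\kappa\delta)^2}{16\,L_{\rm in}}\Big(\frac{c^5}{G}\Big)^2 .
\end{equation}

It remains to relate $L_{\rm out}$ to the luminosity $L_\infty$ at infinity.
A mode of frequency $\omega$, azimuthal number $m_\phi$ and near-horizon strain $h$ contributes $k^2|h|^2/16\pi\ge0$ to $F_{\rm out}$, where $k=\omega-m_\phi\Omega_H$ and $\Omega_H=\chi/2r_+$.
This is $k/\omega$ times its energy flux \cite{HH,TP}.
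When $\omega$ and $k$ are positive, the potential barrier transmits at most all of that energy.
For steady emission with $|m_\phi|\le2$, we may discard all modes with $\omega<2\Omega_H$ to obtain, on time average,
\begin{equation}\label{eq:infinity}
L_{\rm out}\ge\int_{2\Omega_H}^\infty\Big(1-\frac{2\Omega_H}{\omega}\Big)\frac{dL_\infty}{d\omega}\,d\omega .
\end{equation}

\section{Results for the GW150914 Remnant}
\label{sec:results}

We take $M=62M_\odot$ and $\chi=0.67$ \cite{GW150914}.
These values give $GM/c^2=9.15\times10^4\,\rm m$, $\kappa=2.33\times10^{-6}\,\rm m^{-1}$ and $K=0.771$.
With $\ell_{\rm P}=1.616\times10^{-35}\,\rm m$ and $c^5/G=3.63\times10^{52}\,\rm W$, Eq.~\eqref{eq:kerr} becomes
\begin{equation}\label{eq:product}
L_{\rm out}\,L_{\rm in}\le9.0\times10^{22}\,\Big(\frac{\delta}{\ell_{\rm P}}\Big)^2\ \rm W^2 .
\end{equation}

The cosmic microwave background provides a lower limit on $L_{\rm in}$, as long as the surroundings of the remnant are transparent to it.
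In Appendix~\ref{app:kerr}, we show that isotropic radiation of energy density $u_\gamma$ illuminates every point of the horizon and gives
\begin{equation}\label{eq:cmb}
L_{\rm in}\ge23\,M^2u_\gamma=2.4\times10^{6}\ \rm W .
\end{equation}
We have used the present temperature of $2.725\,\rm K$, for which $cu_\gamma=1.25\times10^{-5}\,\rm W\,m^{-2}$.
This is conservative, since the background is about $9\%$ hotter at the redshift of the source.
Therefore
\begin{equation}\label{eq:result}
L_{\rm out}<4\times10^{16}\,\Big(\frac{\delta}{\ell_{\rm P}}\Big)^2\ \rm W
\end{equation}
for any spectrum.
The published uncertainties in $M$ and $\chi$ change this number by less than a factor of two.

For a Planck-scale emitter, Eq.~\eqref{eq:result} is 23 orders of magnitude below the limit of \cite{ChungLi}.
The conclusion survives even a gross violation of assumption (ii).
By Eq.~\eqref{eq:main}, a flux of $10^{40}\,\rm W$ would require $\mathcal C<-10^{23}$, which corresponds to a negative enclosed mass more than $10^{23}$ times that of the remnant.

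We can also compare luminosities at infinity, using the spectra of the earlier works.
Ref.~\cite{ChungLi} takes $|m_\phi|=2$ and $dL_\infty/d\omega\propto\omega^7/(e^{\beta\omega}-1)$, where $\beta=2\pi/\kappa$ is the inverse Hawking temperature.
With $y_0=2\beta\Omega_H=11.34$, Eq.~\eqref{eq:infinity} gives
\begin{equation}
\frac{L_{\rm out}}{L_\infty}\ge\frac{1}{7!\,\zeta(8)}\int_{y_0}^\infty(y-y_0)\,y^6e^{-y}\,dy
=\frac{e^{-y_0}}{7\zeta(8)}\sum_{j=0}^{6}(7-j)\frac{y_0^j}{j!}=0.016 .
\end{equation}
For $\delta\le\ell_{\rm P}$, it follows that $L_\infty<3\times10^{18}\,\rm W$.
The emissivity of \cite{ChungLi}, which is the ratio of this luminosity to the peak value $3.6\times10^{49}\,\rm W$ of the event, is then $\bar\epsilon<10^{-31}$, compared with $\bar\epsilon\lesssim10^{-10}$ there.
Ref.~\cite{Yuan} takes $\omega=1/M$, for which quadrupolar emission has $L_{\rm out}/L_\infty\ge0.61$ and $L_\infty<7\times10^{16}\,\rm W$.
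Both values are below every limit listed in Section~\ref{sec:intro}.
They lie about six and eight orders of magnitude, respectively, below the most optimistic estimate of \cite{Yuan}.

The boundary condition \eqref{eq:BC} places the origin of the waves at the horizon itself, so Eq.~\eqref{eq:result} applies for arbitrarily small $\delta$.
At fixed advanced time, $\alpha^2\propto e^{-\kappa u}$, with $1/\kappa=1.43\,\rm ms$.
The depth $\delta=\ell_{\rm P}$ corresponds to waves that emerge about $186/\kappa=0.27\,\rm s$ after the remnant has settled.
From then on, the allowed flux falls tenfold every $3.3\,\rm ms$.
In particular, a steady outgoing part in Eq.~\eqref{eq:BC} must vanish.

The ringdown supplies far more ingoing energy than the microwave background.
In a published simulation of a GW150914-like merger, the remnant gains its last $0.5\%$ of mass from $10M$ after the common horizon forms, at the rate set by the fundamental mode \cite{May}.
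This corresponds to an absorbed power above $10^{48}\,\rm W$ at that time.
If we adopt $L_{\rm in}\sim10^{45}\,\rm W$ to allow for its decay and its uneven distribution, Eq.~\eqref{eq:product} gives $L_{\rm out}\lesssim10^{-22}(\delta/\ell_{\rm P})^2\,\rm W$ for a steady emitter.
This stays below $10^{40}\,\rm W$ up to $\delta\sim0.1\,\rm mm$.
Unlike Eq.~\eqref{eq:result}, it is only an estimate, because we have not derived the minimum of the ringdown flux over the horizon.

\section{Concluding Remarks}

We have shown that absorption by a black hole limits how strongly it can emit from near its horizon.
The limit follows from the focusing of light and the positivity of mass, holds without symmetry, and has an optimal constant.
For the remnant of GW150914, the microwave background alone restricts the outgoing flux of a Planck-scale emitter to $4\times10^{16}\,\rm W$, whatever its spectrum.

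Our result has several limitations.
Firstly, it is conditional on the assumptions of Section~\ref{sec:setup}, and so it complements direct searches, which could reveal that they fail.
Secondly, Eqs.~\eqref{eq:main} and \eqref{eq:spherical} are exact, but the numerical values treat the geometry of the remnant at leading order around Kerr.
Thirdly, the limit weakens as $\delta^2$.
Eq.~\eqref{eq:result} reaches $6\times10^{24}\,\rm W$ at $\delta\approx10^4\ell_{\rm P}$ and $10^{40}\,\rm W$ at $\delta\approx5\times10^{11}\ell_{\rm P}$.
It gives no useful constraint on radiation created at a macroscopic distance from the horizon, as in \cite{Giddings}, or on a burst that ends within about $0.2\,\rm s$ of the merger.
Ordinary Hawking radiation is consistent with it.

Any better lower limit on the absorbed flux tightens the result in proportion.
The most promising source is the ringdown itself.
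A map of the horizon shear from a merger simulation would fix $L_{\rm in}$ and replace the estimate at the end of Section~\ref{sec:results} by a definite number.

\appendix

\section{Derivation of the flux bound}
\label{app:bound}

On $N_+$, the Raychaudhuri and Einstein equations give
\begin{equation}
\frac{d\theta_l}{dv}=\kappa_l\theta_l-\frac12\theta_l^2-8\pi F_{\rm in}\le\kappa\theta_l-8\pi F_{\rm in},
\end{equation}
where we have used $\theta_l\ge0$.
We multiply by $e^{-\kappa v}$, integrate over $[0,\tau]$ and use $\theta_l(\tau)\ge0$.
This yields $\theta_l\ge8\pi\bar F_{\rm in}/\kappa$ on $S$.
On $N_-$, the quantity $-\theta_n$ obeys the same inequality as a function of $-u$, with $F_{\rm out}$ in place of $F_{\rm in}$.
By Eq.~\eqref{eq:boost},
\begin{equation}
\Theta_+\ge\frac{16\pi e^{\lambda}}{\kappa\alpha}\,\bar F_{\rm in}>0,\qquad
-\Theta_-\ge\frac{16\pi e^{-\lambda}}{\kappa\alpha}\,\bar F_{\rm out}\ge0 .
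\end{equation}
Since $\bar F_{\rm in}\ge L_{\rm in}/A$ and $\oint\varrho^{-2}dA=4\pi$, the two integrals in Eq.~\eqref{eq:compactness} satisfy
\begin{equation}
\oint_S\frac{-\Theta_-}{\varrho}\,dA\ge\frac{16\pi e^{-\lambda_{\max}}}{\kappa\,\alpha_{\max}\,\varrho_{\max}}\,L_{\rm out},\qquad
4\oint_S\frac{dA}{\Theta_+\varrho^3}\le\frac{\kappa\,\alpha_{\max}\,e^{-\lambda_{\min}}A}{\varrho_{\min}\,L_{\rm in}} .
\end{equation}
Their ratio gives $1-\mathcal C\ge16L_{\rm out}L_{\rm in}/(K\alpha_{\max}^2)$, which is Eq.~\eqref{eq:main}.

\section{Derivation of the positivity of the compactness}
\label{app:positivity}

Let $V$ be a smooth, compact, connected and oriented spacelike hypersurface on which the Einstein equations and the dominant energy condition hold.
Let its outer boundary be $S$, with $\Theta_+>0$.
It may have an inner boundary $S_0$, each component of which has either $\Theta_+\le0$ or $\Theta_-\ge0$, with $e_1$ pointing into $V$ there.
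We show that $\mathcal C\ge0$.
The method is Witten's \cite{Witten}, with the horizon boundary conditions of \cite{GHHP} and the treatment of the outer boundary due to Dougan and Mason \cite{DM}; see \cite{HMR} for related inequalities.

We first use the frame in which $e_0$ is normal to $V$.
Let $\gamma_0$ be Hermitian and $\gamma_i$ anti-Hermitian, all anticommuting, with $\gamma_0^2=1$ and $\gamma_i^2=-1$.
With $\nabla$ the spacetime connection and $\mathcal D=\gamma^i\nabla_i$, Witten's identity for a Dirac spinor $\psi$ is
\begin{equation}\label{eq:witten}
\int_V\Big(|\nabla\psi|^2+4\pi T(e_0,X_\psi)-|\mathcal D\psi|^2\Big)dV=B_S-B_{S_0},\qquad
B=\oint\langle\psi,\gamma_1\gamma^A\nabla_A\psi\rangle\,dA .
\end{equation}
The current $X_\psi$ is future causal, so $T(e_0,X_\psi)\ge0$.

On the boundary, split $\psi=\psi_++\psi_-$ into eigenspinors of $\Pi=\gamma_1\gamma_0$ with eigenvalues $\pm1$.
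Let $D_A$ be the intrinsic spin connection, and let $H_1$ and $H_0$ be the expansions along $e_1$ and $e_0$, so that $\Theta_\pm=H_0\pm H_1$.
Decomposing the spin connection gives
\begin{equation}
\gamma_1\gamma^A\nabla_A=\gamma_1\gamma^A\big(D_A+\tfrac12\eta_A\Pi\big)-\tfrac12\big(H_1+H_0\Pi\big).
\end{equation}
The first term is self-adjoint and exchanges the two eigenspaces.
With $\mathcal D_\eta=\gamma^A(D_A-\frac12\eta_A)$, we obtain
\begin{equation}\label{eq:boundary}
B=\oint\Big(2\,{\rm Re}\langle\psi_+,\gamma_1\mathcal D_\eta\psi_-\rangle-\tfrac12\Theta_+|\psi_+|^2+\tfrac12\Theta_-|\psi_-|^2\Big)dA .
\end{equation}

We solve $\mathcal D\psi=0$ with $\psi_-=\xi$ prescribed on $S$.
On each component of $S_0$, we impose $\psi_-=0$ if $\Theta_+\le0$ and $\psi_+=0$ otherwise, so that $B_{S_0}\ge0$.
These chiral boundary conditions are elliptic, and their homogeneous version makes $\mathcal D$ self-adjoint \cite{GHHP,BC}.
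The problem is therefore solvable if the homogeneous problem has only the zero solution.
For $\xi=0$, Eqs.~\eqref{eq:witten} and \eqref{eq:boundary} force $\nabla\psi=0$ in $V$ and $\psi=0$ on $S$, so that indeed $\psi=0$.

The solution for general $\xi$ has $B_S\ge0$.
Completing the square in $\psi_+$ shows that the first two terms of Eq.~\eqref{eq:boundary} are together at most $2|\mathcal D_\eta\xi|^2/\Theta_+$.
Hence, for every $\xi$,
\begin{equation}\label{eq:spinor}
\oint_S(-\Theta_-)|\xi|^2\,dA\le4\oint_S\frac{|\mathcal D_\eta\xi|^2}{\Theta_+}\,dA .
\end{equation}
This inequality is invariant under $\Theta_\pm\to e^{\pm f}\Theta_\pm$, $\eta\to\eta+df$ and $\xi\to e^{f/2}\xi$.
It therefore also holds in the frame \eqref{eq:boost}.

In that frame $\eta$ is divergence-free, so $\eta_A=\epsilon_A{}^B\partial_Bq$ for some function $q$ on the sphere.
The matrix $J=\gamma_2\gamma_3$ is anti-Hermitian, commutes with $\Pi$ and satisfies $\gamma^A(\partial_Aq)J=\gamma^A\eta_A$.
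Setting $\xi=e^{qJ/2}\varphi$ gives $\mathcal D_\eta\xi=e^{-qJ/2}\gamma^AD_A\varphi$, which removes $\eta$ from Eq.~\eqref{eq:spinor}.

Finally, let $\varphi_0$ be a Killing spinor of the unit sphere, with unit norm and Dirac eigenvalue one, and take $\varphi=\varrho^{-1/2}\varphi_0$.
Conformal covariance of the Dirac operator gives $|\varphi|^2=\varrho^{-1}$ and $|\gamma^AD_A\varphi|^2=\varrho^{-3}$.
Eq.~\eqref{eq:spinor} then states that $1-\mathcal C\le1$.

\section{Derivation of the bound in spherical symmetry}
\label{app:spherical}

We work in the region $u\le0\le v$ outside $S$.
Define $w_+=2\partial_vr/\alpha^2$, $w_-=-2\partial_ur/\alpha^2$ and $Y=\ln(r\alpha^2)$, so that $1-2m/r=\alpha^2w_+w_-$.
The Einstein equations give
\begin{align}
\partial_vw_+&=-\frac{2P_{\rm in}}{r\alpha^2},\qquad \partial_uw_-=\frac{2P_{\rm out}}{r\alpha^2},\label{eq:w}\\
\partial_u\partial_v\ln r&=-\frac{\alpha^2}{4r^2}-\frac{2\,\partial_ur\,\partial_vr}{r^2}+4\pi T_{uv},\\
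\partial_u\partial_v\ln\alpha^2&=\frac{\alpha^2}{2r^2}+\frac{2\,\partial_ur\,\partial_vr}{r^2}-8\pi T_{uv}-4\pi\alpha^2p_\perp ,
\end{align}
where $T_{uv}=\alpha^2(\mu-p_r)/4$.
Adding the last two equations,
\begin{equation}\label{eq:Y}
\partial_u\partial_vY=\frac{\alpha^2}{4r^2}-\pi\alpha^2(\mu-p_r+4p_\perp)\le\frac{\alpha^2}{4r^2}.
\end{equation}
Asymptotic flatness and our choice of clocks mean that $r\to\infty$, $w_+\to1$ and $\partial_uY\to0$ as $v\to\infty$, and that $r\to\infty$, $w_-\to1$ and $\partial_vY\to0$ as $u\to-\infty$.

Eq.~\eqref{eq:w} implies $w_\pm\ge1$, so $\alpha^2\le2\partial_vr$ and $\alpha^2\le-2\partial_ur$.
The right-hand side of Eq.~\eqref{eq:Y} is thus bounded by both $\partial_u(1/2r)$ and $-\partial_v(1/2r)$.
Integrating from past and future null infinity respectively, we find
\begin{equation}
\partial_vY\le\frac1{2r},\qquad-\partial_uY\le\frac1{2r}.
\end{equation}
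Since $r\ge r_S$ on $N_+$, it follows that $r\alpha^2\le r_S\alpha_S^2\,e^{v/2r_S}$ there.
Eq.~\eqref{eq:w} now gives
\begin{equation}
w_+\big|_S=1+\int_0^\infty\frac{2P_{\rm in}}{r\alpha^2}\,dv\ge1+\frac{2}{r_S\alpha_S^2}\int_0^\infty e^{-v/2r_S}P_{\rm in}\,dv=1+\frac{4\bar P_{\rm in}}{\alpha_S^2}.
\end{equation}
The same argument on $N_-$ gives $w_-|_S\ge1+4\bar P_{\rm out}/\alpha_S^2$.
Substituting both into $1-2m/r=\alpha^2w_+w_-$ proves Eq.~\eqref{eq:spherical}.

\section{Derivation of the Kerr coefficient and the absorbed background flux}
\label{app:kerr}

We use Boyer--Lindquist coordinates, with $\Delta=r^2-2Mr+a^2$ and $\Sigma=r^2+a^2\cos^2\theta$.
The light cones of \cite{PretoriusIsrael} are the level sets of $t\mp r_*(r,\theta)$, and they have no caustics outside the horizon.
For these cones, $\alpha^2=-1/g^{tt}$, $\kappa_l=l(\ln\alpha^2)$ and $\kappa_n=-n(\ln\alpha^2)$.
Near the horizon, $\alpha^2\approx\Delta\Sigma/(2Mr_+)^2$, $l(r)\approx-n(r)\approx\Delta/4Mr_+$, and $\theta$ changes at a rate $O(\Delta)$.
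Hence $\kappa_l$ and $\kappa_n$ equal the surface gravity up to relative corrections $O(\alpha^2)$.
By axisymmetry and the reflection $(t,\phi)\to(-t,-\phi)$, the frame with $\lambda=0$ has $\eta=\eta_\phi(\theta)\,d\phi$.
This is divergence-free, so $\lambda$ is constant.

As $\alpha\to0$, the metric of $S$ tends to that of the horizon.
With $s=a^2/2Mr_+$ and $z=\ln\tan(\theta/2)+s\cos\theta$, this metric is
\begin{equation}
\frac{2Mr_+\sin^2\theta}{1-s\sin^2\theta}\,\big(dz^2+d\phi^2\big).
\end{equation}
The unit sphere has the metric $(dz^2+d\phi^2)/\cosh^2z$.
Writing $y=\cos\theta$, we obtain
\begin{equation}
\varrho=\sqrt{2Mr_+}\;\frac{\cosh sy-y\sinh sy}{\sqrt{1-s+sy^2}} .
\end{equation}
The numerator decreases with $|y|$ and the denominator increases, so $\varrho_{\max}/\varrho_{\min}=e^s/\sqrt{1-s}$.
Since $A=8\pi Mr_+$ and $r_+=2M(1-s)$, we also have $\kappa^2A/\pi=(1-2s)^2/(1-s)$.
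The product of these factors is the $K$ of Eq.~\eqref{eq:K}.
It equals one at $s=0$, and
\begin{equation}
\frac{d\ln K}{ds}=1+\frac{3}{2(1-s)}-\frac{4}{1-2s}<0\qquad\text{for }0\le s<\tfrac12 .
\end{equation}

We now turn to the background radiation.
Far from the black hole it has an isotropic distribution function $f(E)$, normalized so that $u_\gamma=4\pi\int fE^3dE$.
At a point of the horizon with polar angle $\theta$, we label photons by their conserved energy $E$ and by
\begin{equation}
\mathbf b=(b_1,b_2)=\Big(\frac{p_\theta}{E},\ \frac{p_\phi}{E\sin\theta}-a\sin\theta\Big).
\end{equation}
Carter's separation constant is $E^2|\mathbf b|^2$.
If $|\mathbf b|\le b_0$ and $ab_0<r_+^2$, the radial potential of the photon, divided by $E^2$, satisfies
\begin{align}
\big(r^2+a^2\cos^2\theta-ab_2\sin\theta\big)^2-\Delta|\mathbf b|^2&\ge(r^2-ab_0)^2-\Delta b_0^2\nonumber\\
&=r\big[r^3-b_0(b_0+2a)\,r+2Mb_0^2\big]
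\end{align}
for $r\ge r_+$.
The cubic is positive for all $r>0$ when $27M^2b_0>(b_0+2a)^3$.
For $a=0.67M$, the value $b_0=2.9M$ meets both conditions, because $1.95<3.03$ and $78.3>76.3$.
All photons with $|\mathbf b|\le b_0$ have therefore come from infinity, and by Liouville's theorem their distribution is $f(E)$.

On the horizon $l=\partial_t+\Omega_H\partial_\phi$, so that
\begin{equation}
\varepsilon\equiv-p\cdot l=\frac{E\,(\Sigma-ab_2\sin\theta)}{2Mr_+}.
\end{equation}
The invariant momentum-space measure is $d^2p_\perp\,d\varepsilon/\varepsilon$, where $d^2p_\perp=dp_\theta\,dp_\phi/(2Mr_+\sin\theta)$.
In our variables it equals $E^2dE\,d^2b/(2Mr_+\varepsilon)$.
Keeping only the disc $|\mathbf b|\le b_0$, over which the term in $b_2$ integrates to zero, and using $\Sigma\ge r_+^2$, we find
\begin{equation}
T(l,l)\ge\int fE^3dE\int_{|\mathbf b|\le b_0}\frac{\Sigma-ab_2\sin\theta}{(2Mr_+)^2}\,d^2b
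=\frac{u_\gamma b_0^2\,\Sigma}{16M^2r_+^2}\ge\frac{u_\gamma b_0^2}{16M^2}.
\end{equation}
This holds at every point of the horizon, and on $N_+$ up to corrections that vanish with $\alpha$.
Multiplying by $A$ gives $L_{\rm in}\ge\pi r_+b_0^2u_\gamma/2M=23.0\,M^2u_\gamma$, which is Eq.~\eqref{eq:cmb}.

\begin{thebibliography}{99}

\bibitem{GW150914} B.~P.~Abbott et al., \emph{Observation of gravitational waves from a binary black hole merger}, Phys. Rev. Lett. {\bf 116} (2016) 061102.

\bibitem{Prasad} R.~Prasad, S.~Sarkar and S.~Sarkar, \emph{Listening to the horizon: probing near-horizon reflectivity with GW250114}, arXiv:2610.12429.

\bibitem{Hawking} S.~W.~Hawking, \emph{Particle creation by black holes}, Commun. Math. Phys. {\bf 43} (1975) 199.

\bibitem{BM} J.~D.~Bekenstein and V.~F.~Mukhanov, \emph{Spectroscopy of the quantum black hole}, Phys. Lett. B {\bf 360} (1995) 7.

\bibitem{STU} L.~Susskind, L.~Thorlacius and J.~Uglum, \emph{The stretched horizon and black hole complementarity}, Phys. Rev. D {\bf 48} (1993) 3743.

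\bibitem{ChungLi} A.~K.-W.~Chung and T.~G.~F.~Li, \emph{Probing the purely ingoing nature of the black-hole event horizon}, arXiv:1912.07058.

\bibitem{ChungSak} A.~K.-W.~Chung and M.~Sakellariadou, \emph{Upper limits on the temperature of inspiraling astrophysical black holes}, arXiv:2003.09778.

\bibitem{Yuan} C.~Yuan, R.~Brito and V.~Cardoso, \emph{Evaporating black holes: constraints on anomalous emission mechanisms}, arXiv:2107.14244.

\bibitem{Eardley} D.~M.~Eardley, \emph{Death of white holes in the early universe}, Phys. Rev. Lett. {\bf 33} (1974) 442.

\bibitem{DtH} T.~Dray and G.~'t~Hooft, \emph{The effect of spherical shells of matter on the Schwarzschild black hole}, Commun. Math. Phys. {\bf 99} (1985) 613.

\bibitem{Redmount} I.~H.~Redmount, \emph{Blue-sheet instability of Schwarzschild wormholes}, Prog. Theor. Phys. {\bf 73} (1985) 1401.

\bibitem{PI} E.~Poisson and W.~Israel, \emph{Internal structure of black holes}, Phys. Rev. D {\bf 41} (1990) 1796.

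\bibitem{AKL} M.~A.~Abramowicz, W.~Klu\'zniak and J.-P.~Lasota, \emph{Mass of a black hole firewall}, Phys. Rev. Lett. {\bf 112} (2014) 091301.

\bibitem{Chen} B.~Chen, Y.~Chen, Y.~Ma, K.-L.~R.~Lo and L.~Sun, \emph{Instability of exotic compact objects and its implications for gravitational-wave echoes}, arXiv:1902.08180.

\bibitem{DR} M.~Dafermos and I.~Rodnianski, \emph{The red-shift effect and radiation decay on black hole spacetimes}, Commun. Pure Appl. Math. {\bf 62} (2009) 859.

\bibitem{HH} S.~W.~Hawking and J.~B.~Hartle, \emph{Energy and angular momentum flow into a black hole}, Commun. Math. Phys. {\bf 27} (1972) 283.

\bibitem{PretoriusIsrael} F.~Pretorius and W.~Israel, \emph{Quasi-spherical light cones of the Kerr geometry}, Class. Quantum Grav. {\bf 15} (1998) 2289.

\bibitem{TP} S.~A.~Teukolsky and W.~H.~Press, \emph{Perturbations of a rotating black hole. III}, Astrophys. J. {\bf 193} (1974) 443.

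\bibitem{May} T.~May, S.~Ma, J.~L.~Ripley and W.~E.~East, \emph{Nonlinear effect of absorption on the ringdown of a spinning black hole}, arXiv:2405.18303.

\bibitem{Giddings} S.~B.~Giddings, \emph{Nonviolent unitarization: basic postulates to soft quantum structure of black holes}, JHEP {\bf 12} (2017) 047.

\bibitem{Witten} E.~Witten, \emph{A new proof of the positive energy theorem}, Commun. Math. Phys. {\bf 80} (1981) 381.

\bibitem{GHHP} G.~W.~Gibbons, S.~W.~Hawking, G.~T.~Horowitz and M.~J.~Perry, \emph{Positive mass theorems for black holes}, Commun. Math. Phys. {\bf 88} (1983) 295.

\bibitem{DM} A.~J.~Dougan and L.~J.~Mason, \emph{Quasilocal mass constructions with positive energy}, Phys. Rev. Lett. {\bf 67} (1991) 2119.

\bibitem{HMR} O.~Hijazi, S.~Montiel and S.~Raulot, \emph{On a Liu--Yau type inequality for surfaces}, arXiv:1502.04087.

\bibitem{BC} R.~A.~Bartnik and P.~T.~Chru\'sciel, \emph{Boundary value problems for Dirac-type equations}, J. Reine Angew. Math. {\bf 579} (2005) 13.

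\end{thebibliography}

\end{document}
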